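# A short proof of Kitagawa's irreducibility theorem for $\mathcal U(\mathfrak g)^{G'}$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitagawa proved that $\mathcal U(\mathfrak g)^{G'}$ acts irreducibly on the multiplicity spaces of certain generalized Verma modules and cohomologically induced modules. He deduced this from an embedding theorem for a derived Zuckerman functor. We prove the irreducibility directly, from a density theorem whose proof uses infinitesimal characters, the Weyl algebra and the Nullstellensatz. The same argument also gives a short proof of the embedding theorem.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected complex semisimple group and $G'$ a connected reductive subgroup. Let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ and $\bar{\mathfrak q}=\mathfrak l\oplus\bar{\mathfrak u}$ be opposite parabolic subalgebras of $\mathfrak g$. A prime on a subalgebra denotes its intersection with $\mathfrak g'$, and $Q,\bar U,Q',L',U',\bar U'$ denote the corresponding connected groups.

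We assume throughout that $\mathfrak q'$ and $\bar{\mathfrak q}'$ are opposite parabolic subalgebras of $\mathfrak g'$, with Levi factor $\mathfrak l'$ and nilradicals $\mathfrak u'$ and $\bar{\mathfrak u}'$. This holds whenever $\mathfrak q$ is weakly $\mathfrak g'$-compatible, which is the standing hypothesis of [K]. Fix Cartan subalgebras $\mathfrak t'\subset\mathfrak t$ of $\mathfrak l'\subset\mathfrak l$.

Write $M(A)=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak q)}A$ for a $\mathfrak q$-module $A$, and define $M'(\cdot)$ in the same way for $\mathfrak g'$. The letters $F$ and $F'$ denote finite-dimensional irreducible modules of $\mathfrak l$ and $\mathfrak l'$, with trivial action of the nilradical. If $F$ has infinitesimal character $\lambda$, we call $F$

- *good* if $\operatorname{Re}(\lambda+\rho(\mathfrak u))(\alpha^\vee)<0$ for all $\alpha\in\Delta(\mathfrak u,\mathfrak t)$;
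- *integrally good* if $(\lambda+\rho(\mathfrak u))(\alpha^\vee)\notin\{0,1,2,\dots\}$ for all $\alpha\in\Delta(\mathfrak u,\mathfrak t)$.

The same terms apply to $F'$. Good modules are integrally good.

We call $\mathfrak q$ *quasi-abelian* if $\beta(\alpha^\vee)\ge0$ for all $\alpha\in\Delta(\mathfrak u',\mathfrak t')$ and all $\mathfrak t'$-weights $\beta$ of $\mathfrak u/\mathfrak u'\cong\mathfrak u\cap(\mathfrak g')^\perp$.

### 1.2. Kitagawa's theorems

**Theorem A** ([K, Theorem 1.1]). *Let $\mathfrak q$ be quasi-abelian and $F$ good.*

1. *$M(F)|_{\mathfrak g'}$ is a direct sum of irreducible modules $M'(F')$ with $F'$ good.*
2. *For every $F'$, the $\mathcal U(\mathfrak g)^{G'}$-module $\operatorname{Hom}_{\mathfrak g'}(M'(F'),M(F))$ is zero or irreducible.*

For the second theorem, let $\theta$ be an involution of $\mathfrak g$ preserving $\mathfrak g'$, $\mathfrak q$ and $\mathfrak l$. Let $(\mathfrak g,K)$ be a pair with $K$ connected reductive and $\mathfrak k=\mathfrak g^\theta$. Let $K',L_K,L'_K\subset K$ be the connected subgroups with Lie algebras $\mathfrak k'$, $\mathfrak k\cap\mathfrak l$, $\mathfrak k\cap\mathfrak l'$. With $S=\dim(\mathfrak u\cap\mathfrak k)$, define the Zuckerman modules
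$$\mathcal L(F)=R^S\Gamma_{L_K}^K M(F),\qquad \mathcal L'(F')=R^S\Gamma_{L'_K}^{K'}M'(F').$$

**Theorem B** ([K, Theorem 1.3]). *Let $\mathfrak q$ be quasi-abelian, let $K'$ be transitive on $K/L_K$, and let $F$ be a good $(\mathfrak l,L_K)$-module. Then $\mathcal L(F)|_{\mathfrak g',K'}$ is a direct sum of irreducible modules $\mathcal L'(F')$ with $F'$ good. For every good $(\mathfrak l',L'_K)$-module $F'$, the functor $R^S\Gamma^{K'}_{L'_K}$ induces an isomorphism of $\mathcal U(\mathfrak g)^{G'}$-modules*
$$\operatorname{Hom}_{\mathfrak g',L'_K}(M'(F'),M(F))\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathfrak g',K'}(\mathcal L'(F'),\mathcal L(F)),$$
*and these modules are zero or irreducible.*

For the third, let $\mathcal O'(F)$ consist of the modules $N$ in the parabolic category $\mathcal O^{\mathfrak g'}_{\mathfrak q'}$ such that $N\otimes F$ lifts to an $L'$-module.

**Theorem C** ([K, Theorem 1.4]). *Let $F$ be integrally good and put $S=\dim\mathfrak u'$. The functor*
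$$T:\mathcal O'(F)\to\operatorname{Mod}(\mathfrak g'\oplus\mathfrak g,\Delta G'),\qquad T(N)=R^S\Gamma_{\Delta L'}^{\Delta G'}(N\otimes M(F)),$$
*is exact and fully faithful, and induces isomorphisms of submodule lattices. In particular it preserves irreducibility.*

### 1.3. Previous work and what is new

Irreducibility of multiplicity spaces is classical when the restriction to $\mathfrak g'$ is locally finite and semisimple (Harish-Chandra, Lepowsky–McCollum). An extension using Mickelsson algebras is given in [KN]. Special cases of Theorem A(1) are in [EPWW] and [Ko]. Branching laws as in Theorem B were studied by Gross–Wallach [GW], Kobayashi, Oshima and others; see [K, §1].

The only proof of Theorems A–C in this generality that I know is Kitagawa's [K, §§3–5]. He first proves Theorem C for very negative characters. This uses Zuckerman duality, the Borel–Weil–Bott theorem, bottom-layer maps, a Koszul resolution and an induction on length. He passes to general $F$ by the translation equivalence. He then obtains A(2) by comparing the Hom space with the invariants in a Zuckerman module. Part A(1) rests on separate convexity lemmas.

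Our proof of Theorem A uses none of these steps and no derived functors. It rests on the following statement, which I have not found in the literature. This statement assumes neither the quasi-abelian condition nor complete reducibility.

**Theorem D** (density). *Let $F$ be integrally good and $M=M(F)$. For every $a\in\operatorname{End}_{\mathfrak g'}(M)$ and every finitely generated $\mathfrak g'$-submodule $N\subset M$, there is $u\in\mathcal U(\mathfrak g)^{G'}$ with $u|_N=a|_N$.*

The idea is to regard $M$ as a space of distributions at a point of $G/Q$. On the big cell, $a|_N$ is given by a differential operator. The $G'$-translates of that cell cover the closed orbit $G'/Q'$, and the Nullstellensatz then supplies a global operator.

Sections 2–4 prove Theorems D and A, with a direct comparison of weights in place of the convexity lemmas. Section 5 deduces Theorem B by the argument of [K], included for completeness. Section 6 gives a new proof of Theorem C from the lemmas of Section 2.

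Two ideas are borrowed. Lemma 1 is a form of the splitting argument of Jantzen, Zuckerman and Beilinson–Bernstein [BB]. The use of the Weyl algebra in directions normal to $G'/Q'$ is modelled on Kashiwara's lemma. We prove what we need of both. Theorem D is a relative analogue of Kostant's problem for generalized Verma modules [GJ], whose solution we do not use.

### 1.4. Standard facts

Choose a positive system $\Delta^+(\mathfrak l)$ and put $\Delta^+=\Delta^+(\mathfrak l)\cup\Delta(\mathfrak u)$. If $\lambda_-$ is the lowest weight of $F$, then $M(F)$ has infinitesimal character
$$\Lambda=\lambda_--\rho(\mathfrak l)+\rho(\mathfrak u).\tag{1}$$
For $\gamma\in\Delta^+(\mathfrak l)$, the number $\Lambda(\gamma^\vee)$ is a negative integer. So if $F$ is good or integrally good, $\Lambda$ satisfies the defining condition on all of $\Delta^+$. We use the following textbook facts.

**(S1)** $M(F)$ is a highest weight module, so it has scalar endomorphisms and a unique irreducible quotient. For a $\mathfrak g$-module $E$ one has the tensor identity $E\otimes M(A)\cong M(E\otimes A)$. If $A$ is a finite-dimensional semisimple $\mathfrak l$-module, each constituent of $F\otimes A$ has lowest weight $\lambda_-+\nu$ for some weight $\nu$ of $A$.

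**(S2)** Let $F$ be integrally good. If $w\ne1$ is in the Weyl group and $w\Lambda-\Lambda$ is in the root lattice, then $w\Lambda-\Lambda$ is a nonempty sum of positive roots [H, §§3.4–3.5].

**(S3)** If $F$ is good, then $M(F)$ is irreducible [H, Theorem 9.12]. An irreducible module has no self-extensions in category $\mathcal O$ [H, Proposition 3.1].

## 2. Multiplication by functions on $G/Q$

From now on $F$ is integrally good and $M=M(F)$.

Let $e$ span the line $\bigwedge^{\dim\mathfrak u}\mathfrak u\subset\bigwedge^{\dim\mathfrak u}\mathfrak g$. Its weight is $\omega=2\rho(\mathfrak u)$, and the orbit of $o=[e]$ is $X\cong G/Q$. Let $R=\bigoplus_{n\ge0}R_n$ be the homogeneous coordinate ring of $X$. Then $R_n=E_n^*$, where $E_n$ is the irreducible $G$-module with highest weight vector $e^n$.

Let $f\in R_1$ be the weight vector with $f(e)=1$. It is $\bar U$-invariant, and $\{f\ne0\}$ is the big cell $\bar Uo$. Hence every polynomial function on $\bar U$ has the form
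$$\bar r(x)=r(xe),\qquad r\in R_n,$$
for all sufficiently large $n$. The orbit $Y=G'o\cong G'/Q'$ is closed. Let $I\subset R$ be its homogeneous ideal.

Put $M_n=M(F\otimes\mathbb C_{-n\omega})$. As vector spaces, all the $M_n$ equal $\mathcal U(\bar{\mathfrak u})\otimes F$, the space of $F$-valued distributions on $\bar U$ supported at $1$. Let $r\in R_n$ act from $M_k$ to $M_{k+n}$ as multiplication by $\bar r$. This makes $\bigoplus M_n$ a graded $R$-module. Each vector is killed by a power of $I$, since elements of $I$ vanish at $o$.

The multiplication $R_n\otimes M_k\to M_{k+n}$ is $\mathfrak g$-equivariant. To see this, extend $v\mapsto v\otimes e^n$, for $v\in F$, to a $\mathfrak g$-map
$$\iota:M_k\to M_{k+n}\otimes E_n.$$
For $u\in\mathcal U(\bar{\mathfrak u})$ with coproduct $\sum u_{(1)}\otimes u_{(2)}$, we have $\iota(uv)=\sum u_{(1)}v\otimes u_{(2)}e^n$. Contracting with $r$ gives exactly the Leibniz formula for the product $\bar r\cdot(uv)$.

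The first lemma allows us to undo multiplication by $R_n$.

**Lemma 1.** *Let $(r_i)$ be a basis of $R_n$. There is a $\mathfrak g$-map $j:M_n\to R_n\otimes M$, written $j(m)=\sum r_i\otimes s_i(m)$, such that:*

- **(a)** $\sum r_is_i=1$ *on* $M_n$;
- **(b)** $\sum s_ir_i$ *is a nonzero scalar* $\kappa$ *on* $M$;
- **(c)** *for every $r\in R_n$, the operator $s_ir$ on $M$ is given by an element of $\mathcal U(\mathfrak g)$.*

*Proof.* If $\nu$ is a weight of $E_n$ and $w$ is in the Weyl group, then
$$w\Lambda-\nu=\Lambda-n\omega\quad\Longrightarrow\quad w=1,\ \ \nu=n\omega.\tag{2}$$
This follows from (S2), because $\nu-n\omega$ is a sum of negative roots.

Let $\pi:R_n\otimes M\to M_n$ be multiplication, which is surjective. By (S1), $\ker\pi$ has a finite filtration whose quotients have infinitesimal characters $\Lambda-\nu$, where $\nu\ne n\omega$ is a weight of $E_n$. By (2), applied to $w\nu$, none of these is conjugate to $\Lambda-n\omega$. Hence some central element $z\in\mathcal U(\mathfrak g)$ kills $\ker\pi$ and acts as $1$ on $M_n$.

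The action of $z$ on $R_n\otimes M$ therefore factors as $j\pi$, with $\pi j=1$. This gives (a). Moreover,
$$\sum r_i\otimes s_i(rm)=z(r\otimes m),$$
and expanding the coproduct of $z$ gives (c).

The adjoint of $j$ is a nonzero $\mathfrak g$-map $p:M_n\otimes E_n\to M$, and $p\iota=\sum s_ir_i$. This is a scalar by (S1). If it were zero, $p$ would factor through $\operatorname{coker}\iota$. But this cokernel has a finite filtration whose quotients have infinitesimal characters $\Lambda-n\omega+\nu$ with $\nu\ne n\omega$. By (2), none is conjugate to $\Lambda$. This proves (b). ∎

The second lemma passes from the big cell to all of $X$.

**Lemma 2.** *Let $\bigoplus_{n\ge0}V_n$ be a graded $R$-module with a degree-preserving action $\ast$ of $\mathfrak g'$ such that*
$$\xi\ast(rv)=(\xi r)v+r(\xi\ast v).$$
*Suppose that $V_0$ is also a $\mathcal U(\mathfrak g)$-module, and that for each $n$ there are linear maps $s_i:V_n\to V_0$ satisfying (b) and (c) on $V_0$.*

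*Let $P,W\subset V_0$ be $\ast$-stable subspaces, with $P$ a $\mathcal U(\mathfrak g)$-submodule. If $I^kW=0$ and $f^nW\subset R_nP$ for some $k$ and $n$, then $W\subset P$.*

*Proof.* The homogeneous ideal $J=\{r\in R:rW\subset RP\}$ is $\mathfrak g'$-stable, hence $G'$-stable. It contains $I^k$ and $f^n$. So its zero set in $X$ is a $G'$-stable subset of the orbit $Y$ that misses $o$, and must be empty. By the Nullstellensatz, $R_m\subset J$ for some $m$. Using (b) and (c) in degree $m$, we get for $v\in W$
$$\kappa v=\sum s_ir_iv\in\sum s_iR_mP\subset P.\qquad∎$$

The third lemma describes the operators available on the big cell. Choose a chain of subalgebras from $\bar{\mathfrak u}'$ to $\bar{\mathfrak u}$, each of codimension one in the next, by successively adjoining vectors $\xi_1,\dots,\xi_c$. The map $(x,t)\mapsto x\exp(t_1\xi_1)\cdots\exp(t_c\xi_c)$ identifies $\bar U'\times\mathbb C^c$ with $\bar U$. Consequently
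$$M=\mathcal U(\bar{\mathfrak u}')\otimes B,\qquad B=\mathbb C[\partial_1,\dots,\partial_c]\otimes F,\tag{3}$$
where $\bar{\mathfrak u}'$ acts by left multiplication on the first factor.

Write $D(\cdot)$ for the algebra of operators on distributions obtained by transposing polynomial differential operators. Put $\mathcal B=D(\mathbb C^c)\otimes\operatorname{End}F$. The standard module of the Weyl algebra is irreducible with scalar endomorphisms, so the same holds for the $\mathcal B$-module $B$.

**Lemma 3.** *The space $\mathcal D=\mathbb C[\bar U]\cdot\mathcal U(\bar{\mathfrak q})$ of operators on $M$ equals*
$$D(\bar U)\otimes\operatorname{End}F=D(\bar U')\otimes\mathcal B.$$

*Proof.* The algebra $\bar{\mathfrak u}$ acts by invariant vector fields, which trivialize the tangent bundle. An element $\xi\in\mathfrak l$ acts as $\operatorname{ad}\xi\otimes1+1\otimes\xi$, and the first term comes from a polynomial vector field. Thus $\mathcal D$ is an algebra, generated by $D(\bar U)$ and the operators $1\otimes\xi$. The latter generate $\operatorname{End}F$ by Burnside's theorem. ∎

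## 3. Proof of Theorem D

Since $\mathfrak q'$ acts locally finitely on $M$, the module $N$ is finitely generated over $\mathcal U(\bar{\mathfrak u}')$. So $N\subset\mathcal U(\bar{\mathfrak u}')\otimes B_0$ for a finite-dimensional subspace $B_0\subset B$. Write
$$a(1\otimes b)=\sum_j u_j\otimes a_j(b)\qquad(b\in B_0),$$
with finitely many $u_j\in\mathcal U(\bar{\mathfrak u}')$ and linear maps $a_j:B_0\to B$. By Jacobson's density theorem, we may take $a_j\in\mathcal B$.

Since $a$ commutes with $\bar{\mathfrak u}'$, we have $a(u\otimes b)=\sum uu_j\otimes a_j(b)$ for $u\in\mathcal U(\bar{\mathfrak u}')$ and $b\in B_0$. Right multiplication by $u_j$ belongs to $D(\bar U')$. By Lemma 3, $a$ therefore agrees on $N$ with an element of $\mathbb C[\bar U]\cdot\mathcal U(\mathfrak g)$. As $\bar f=1$, this means that for large $n$
$$f^na|_N\in R_n\cdot\mathcal U(\mathfrak g)|_N.\tag{4}$$

Now put $V_n=\operatorname{Hom}_{\mathbb C}(N,M_n)$. Let $R$, $\mathcal U(\mathfrak g)$ and the $s_i$ act by composition, and let $\ast$ be the commutator action. Take
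$$P=\mathcal U(\mathfrak g)|_N,\qquad W=\mathbb C\,a|_N.$$
Some power $I^k$ kills a finite set of $\mathfrak g'$-generators of $aN$. Since $I^k$ is $\mathfrak g'$-stable, it kills $aN$, so $I^kW=0$. By (4) and Lemma 2, $a|_N\in P$.

Finally, the surjection $\mathcal U(\mathfrak g)\to P$ intertwines the adjoint action of $\mathfrak g'$ with $\ast$. The adjoint action is semisimple, so the invariant element $a|_N$ has a preimage in $\mathcal U(\mathfrak g)^{G'}$. ∎

## 4. Proof of Theorem A

**Part 1.** Filter $M$ in the usual way by the $\mathfrak g'$-modules $M^{(k)}=\mathcal U(\mathfrak g')\,\mathcal U_k(\mathfrak g)F$, where $\mathcal U_k$ is the PBW filtration. The space $\mathcal U_k(\mathfrak g)F=\mathcal U_k(\bar{\mathfrak u})F$ is $\mathfrak q$-stable, so $M^{(k)}=\mathcal U(\bar{\mathfrak u}')\,\mathcal U_k(\bar{\mathfrak u})F$.

By PBW, the image of $\mathcal U_k(\mathfrak g)F$ in $M^{(k)}/M^{(k-1)}$ freely generates this quotient over $\mathcal U(\bar{\mathfrak u}')$. This image is a $\mathfrak q'$-module, isomorphic over $\mathfrak l'$ to $S^k(\bar{\mathfrak u}/\bar{\mathfrak u}')\otimes F$. Hence each $M^{(k)}$ has a finite filtration with quotients $M'(F')$, where $F'\subset S(\bar{\mathfrak u}/\bar{\mathfrak u}')\otimes F$.

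We claim that every such $F'$ is good. Fix a positive system of $\mathfrak l'$, let $\mu$ be the lowest weight of $F'$, and put $\Lambda'=\mu-\rho(\mathfrak l')+\rho(\mathfrak u')$. Let $\alpha\in\Delta(\mathfrak u',\mathfrak t')$ and $h=\alpha^\vee\in\mathfrak t'$. Choose $\Delta^+(\mathfrak l)$, depending on $\alpha$, so that its roots are $\le0$ on $h$. We compare $\Lambda'$ with (1) term by term.

- We have $\operatorname{Re}\mu(h)\le\operatorname{Re}\lambda_-(h)$. Indeed, $\mu$ is obtained from $\lambda_-|_{\mathfrak t'}$ by adding restrictions of positive roots of $\mathfrak l$ and weights of $\bar{\mathfrak u}/\bar{\mathfrak u}'$. The former are $\le0$ on $h$ by our choice, and the latter because $\mathfrak q$ is quasi-abelian.
- We have $-\rho(\mathfrak l')(h)\le-\rho(\mathfrak l)(h)$. Indeed, $-2\rho(\mathfrak l)(h)$ is the sum of all positive eigenvalues of $\operatorname{ad}h$ on $\mathfrak l$, while $-2\rho(\mathfrak l')(h)$ is its trace on an invariant subspace of $\mathfrak l$.
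- We have $\rho(\mathfrak u')(h)\le\rho(\mathfrak u)(h)$, because $\mathfrak q$ is quasi-abelian.

Thus $\operatorname{Re}\Lambda'(h)\le\operatorname{Re}\Lambda(h)$.

A root vector for $\alpha$ lies in $\mathfrak u$, so it kills the highest weight vector of every fundamental representation of $\mathfrak g$. By $\mathfrak{sl}_2$-theory, all fundamental weights are $\ge0$ on $h$. So $h$ is a nonzero, nonnegative combination of simple coroots of $\mathfrak g$. Since $F$ is good, $\operatorname{Re}\Lambda(h)<0$. This proves the claim.

By (S3), the quotients $M'(F')$ are irreducible and have no self-extensions in category $\mathcal O$. Moreover,
$$\text{nonisomorphic good }F'\text{ give distinct infinitesimal characters of }M'(F').\tag{5}$$
Indeed, $\Lambda'$ determines $F'$, and it is the only point of its Weyl orbit with strictly antidominant real part. Hence each $M^{(k)}$ is semisimple, and so is their union $M$.

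**Part 2.** Let $\phi,\psi:M'(F')\to M$ be $\mathfrak g'$-maps with $\phi\ne0$. Since $M|_{\mathfrak g'}$ is semisimple, both factor through the unique irreducible quotient of $M'(F')$, and $\phi$ identifies that quotient with a direct summand of $M$. Thus $\psi=a\phi$ for some $a\in\operatorname{End}_{\mathfrak g'}(M)$. Theorem D, with $N=\operatorname{im}\phi$, gives $u\in\mathcal U(\mathfrak g)^{G'}$ with $\psi=u\phi$. ∎

## 5. Proof of Theorem B

We recall the standard formula for Zuckerman functors ([DV]; see also [BW, §I.8] and [MP]). Let $(\mathfrak s,K)$ be a pair with $K$ reductive, let $L\subset K$ be a reductive subgroup, and let $V$ be an $(\mathfrak s,L)$-module. Then
$$R^i\Gamma_L^K(V)=H^i(\mathfrak k,L;\mathbb C[K]\otimes V).$$
The complex on the right consists of the regular $V$-valued differential forms on $K$ that are *$L$-basic*, meaning horizontal and equivariant for right translation by $L$. Its differential is $d+(g^{-1}dg)\wedge$. The group $K$ acts by left translation, and $b\in\mathcal U(\mathfrak s)$ acts by
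$$(b\phi)(g)=(g^{-1}\cdot b)\,\phi(g),\tag{6}$$
where the dot is the adjoint action.

As in [K], we also use the basic theorem on cohomological induction [KV, Theorem 0.50]: if $F'$ is good and $S=\dim(\mathfrak u'\cap\mathfrak k')$, then $\mathcal L'(F')$ is nonzero and irreducible, with the same infinitesimal character as $M'(F')$.

Now assume the hypotheses of Theorem B. By transitivity, $K'/L'_K\to K/L_K$ is a covering. The target is an affine-space bundle over a flag variety, so it is simply connected, and the covering is an isomorphism. Comparing dimensions gives $S=\dim(\mathfrak u'\cap\mathfrak k')$.

Restriction of basic forms from $K$ to $K'$ is therefore an isomorphism of complexes. It respects (6), so
$$\mathcal L(F)\cong R^S\Gamma^{K'}_{L'_K}(M)$$
as $(\mathfrak g,K')$-modules. By (6), an element $u\in\mathcal U(\mathfrak g)^{G'}$ acts on the right side as the functor applied to the $\mathfrak g'$-endomorphism $u$ of $M$. Hence the map of Hom spaces in Theorem B is $\mathcal U(\mathfrak g)^{G'}$-linear.

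By Theorem A, $M=\bigoplus_jM'(F'_j)$ with each $F'_j$ good. Each $F'_j\subset M$ is an $L'_K$-module. The functor commutes with direct sums, so $\mathcal L(F)=\bigoplus_j\mathcal L'(F'_j)$, and the summands are irreducible.

By (5) and Schur's lemma, each of the two Hom spaces has a basis given by the inclusions of the summands with $F'_j\cong F'$. The functor matches these bases. The irreducibility assertion follows from Theorem A(2). ∎

## 6. Proof of Theorem C

Here $S=\dim\mathfrak u'$. For $N\in\mathcal O'(F)$, put
$$T_n^i=R^i\Gamma^{\Delta G'}_{\Delta L'}(N\otimes M_n),$$
computed by basic forms on $G'$ as in Section 5. We show that inverting $f$ loses no information about submodules, and then compute the result of inverting it.

### Step 1. Inverting $f$ detects inclusions

Formula (6) makes sense for any operator $b:M_k\to M_n$ that lies in a finite-dimensional $G$-module under the commutator action. In particular, it applies to homogeneous elements of $R$ and to the $s_i$.

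The resulting operators preserve basic forms. They commute with the differential, because $\beta(g)=g^{-1}\cdot b$ satisfies $d\beta+[g^{-1}dg,\beta]=0$. The construction is $G'$-equivariant and respects sums and composition. Thus $\bigoplus_nT_n^i$ is a graded $R$-module on which (a), (b) and (c) hold. Let $\ast$ be the derivative of left translation.

Every class is killed by a power of $I$. Indeed, $I$ is $G'$-stable, and a regular form takes values in a finite-dimensional subspace of $N\otimes M_n$.

Let $\widetilde T^i=\varinjlim_nT_n^i$, with transition maps $f$. For a submodule $P\subset T_0^i$, let $\widetilde P\subset\widetilde T^i$ be the union of the images of the spaces $R_nP$. Then, for any two submodules,
$$P_1\subset P\iff\widetilde P_1\subset\widetilde P.\tag{7}$$
For the nontrivial direction, let $W\subset P_1$ be finite-dimensional and $G'$-stable. If $\widetilde P_1\subset\widetilde P$, then $f^nW\subset R_nP$ for large $n$. Lemma 2 gives $W\subset P$.

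### Step 2. Computation of $\widetilde T^i$

We claim that, naturally in $N$,
$$\widetilde T^i=0\quad(i\ne S),\qquad \widetilde T^S=\mathbb C[\bar U']\otimes N\otimes B.\tag{8}$$

Identify all the $M_n$ with $M$ as vector spaces. By (6), $f$ acts on $\mathbb C[G']\otimes N\otimes M$ as multiplication by the function $(g,x)\mapsto f(gxe)$ on $G'\times\bar U$. This differs from $f(ge)$ by a function vanishing at $x=1$, which acts locally nilpotently. Inverting $f$ is therefore the same as inverting $f(ge)$.

The function $f(ge)$ is a left $\bar Q'$-eigenfunction and a right $Q'$-eigenfunction. By the Bruhat decomposition, and since $Q'$ is the stabilizer of $o$, its nonvanishing set is $\Omega=\bar U'U'L'$. Direct limits are exact and commute with $L'$-invariants. So $\widetilde T^i$ is the cohomology of the basic $N\otimes M$-valued forms on $\Omega$.

These are the same as arbitrary regular forms on the slice $\{xy:x\in\bar U',\,y\in U'\}$. The group $U'$ acts on $N\otimes M$, since $\mathfrak u'$ acts locally nilpotently. The substitution $\phi\mapsto y\phi$ changes the differential to
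$$y\,(d+g^{-1}dg)\,y^{-1}=d+x^{-1}dx\qquad(g=xy).$$
The complex is now the tensor product of a complex on $\bar U'$ with the ordinary de Rham complex of the affine space $U'$. By the polynomial Poincaré lemma, restriction to $y=1$ gives
$$\widetilde T^i=H^i\bigl(\bar{\mathfrak u}';\ \mathbb C[\bar U']\otimes N\otimes M\bigr).$$

By (3) and the tensor identity, the coefficient module is free over $\mathcal U(\bar{\mathfrak u}')$ on the subspace $\mathbb C[\bar U']\otimes N\otimes B$. The Lie algebra cohomology of a free module vanishes outside the top degree, where it is the generating space. This proves (8). Concretely, each class in $\widetilde T^S$ is represented by a unique polynomial map $\phi:\bar U'\to N\otimes B$ times a fixed invariant volume form.

For $i\ne S$, (7) and (8) give $T_0^i=0$. By the long exact sequence, $T$ is exact.

### Step 3. Submodules

For a submodule $N_0\subset N$, we have
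$$\widetilde{T(N_0)}=\mathbb C[\bar U']\otimes N_0\otimes B.\tag{9}$$
Indeed, identity (a) gives $T_n^S=R_nT_0^S$. Applying this to $N_0$ and using the naturality of (8) yields (9).

Now let $P\subset T(N)$ be any submodule. The algebra $\mathcal D$ of Lemma 3 acts on forms on $\bar U'$ by (6), where $\bar U'$ acts on $\mathcal D$ by left translation. Since $f$ is $\bar U'$-invariant, $\widetilde P$ is the $\mathbb C[\bar U]$-span of the image of $P$. It is therefore stable under $\mathcal D=\mathbb C[\bar U]\,\mathcal U(\bar{\mathfrak q})$, under left translation by $\bar U'$, and under $\mathfrak g'\oplus0$. In the model (8), these operators act as follows.

- The algebra $\mathcal B$ is $\bar U'$-invariant, so it acts on the factor $B$.
- A function $\psi\in\mathbb C[\bar U']$ acts by multiplication on the first factor, because $x^{-1}\cdot\psi$ acts on $1\otimes B\subset M$ as the scalar $\psi(x)$.
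- Left translations act on the first factor. Their derivatives and the multiplications generate the Weyl algebra of $\bar U'$.

Under these operators, $\mathbb C[\bar U']\otimes B$ is irreducible with scalar endomorphisms. Hence
$$\widetilde P=\mathbb C[\bar U']\otimes N_0\otimes B$$
for some subspace $N_0\subset N$. For $\xi\in\mathfrak g'\oplus0$, formula (6) gives $(\xi\phi)(1)=(\xi\otimes1)\phi(1)$. So $N_0$ is a $\mathfrak g'$-submodule.

By (7) and (9), $P=T(N_0)$. The same two formulas show that $T(N_1)\subset T(N_0)$ if and only if $N_1\subset N_0$. Thus $T$ induces an isomorphism of submodule lattices.

Full faithfulness follows by taking graphs, as in [K]. Morphisms $N_1\to N_2$ correspond bijectively to submodules of $N_1\oplus N_2$ complementary to $N_2$. A lattice isomorphism preserves complements, and $T$ sends the graph of a morphism to the graph of its image. ∎

## References

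[BB] A. Beilinson and J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris Sér. I **292** (1981), 15–18.

[BW] A. Borel and N. Wallach, *Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups*, 2nd ed., Amer. Math. Soc., 2000.

[DV] M. Duflo and M. Vergne, *Sur le foncteur de Zuckerman*, C. R. Acad. Sci. Paris Sér. I **304** (1987), 467–469.

[EPWW] T. Enright, R. Parthasarathy, N. Wallach and J. Wolf, *Unitary derived functor modules with small spectrum*, Acta Math. **154** (1985), 105–136.

[GJ] O. Gabber and A. Joseph, *On the Bernstein–Gelfand–Gelfand resolution and the Duflo sum formula*, Compositio Math. **43** (1981), 107–131.

[GW] B. Gross and N. Wallach, *Restriction of small discrete series representations to symmetric subgroups*, Proc. Sympos. Pure Math. **68** (2000), 255–272.

[H] J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, Amer. Math. Soc., 2008.

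[K] M. Kitagawa, *Construction of irreducible $\mathcal U(\mathfrak g)^{G'}$-modules and discretely decomposable restrictions*, SIGMA **21** (2025), 095; arXiv:2410.17125.

[KN] S. Khoroshkin and M. Nazarov, *Mickelsson algebras and representations of Yangians*, arXiv:0912.1101.

[Ko] T. Kobayashi, *Restrictions of generalized Verma modules to symmetric pairs*, Transform. Groups **17** (2012), 523–546.

[KV] A. Knapp and D. Vogan, *Cohomological Induction and Unitary Representations*, Princeton Univ. Press, 1995.

[MP] D. Miličić and P. Pandžić, *Equivariant derived categories, Zuckerman functors and localization*, in *Geometry and Representation Theory of Real and $p$-adic Groups*, Progr. Math. **158**, Birkhäuser, 209–242.
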